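\documentclass[11pt]{article}
\usepackage{hyperref, amsthm, amssymb, amsmath}

\title{Integral and fractional rainbow matchings in general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\maketitle

\begin{abstract}
Aharoni, Holzman and Jiang showed that $2n$ matchings of size $n$ in a graph have a rainbow fractional matching of size $n$. We prove that $\frac83 n+5$ matchings have a rainbow \emph{integral} matching of size $n$. The best previous bound was $3n-3$, and the conjectured one is $2n$. If only $K$ of the matchings are distinct, then $2n+O(\sqrt{Kn})$ suffice. We also sharpen the fractional theorem for graphs: if the given edge sets have fractional matchings of size $N$, where $n\le N\le \frac43 n$, then $4n-2N+1$ sets suffice, which is optimal up to an additive constant. Finally, for $r$-uniform hypergraphs and $n>r$, we show that their bound $\lceil rn\rceil$ cannot be lowered to $\lfloor rn\rfloor$. The proofs use blossom forests and ear decompositions.
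\end{abstract}

\section{Introduction}

Let $E_1,\ldots,E_m$ be sets of edges in a graph or a hypergraph, with repetitions allowed. We regard the indices as colors, and say that an edge \emph{has color} $i$ if it belongs to $E_i$. Thus one edge may have many colors. A set of edges is \emph{rainbow} if each member can be assigned one of its colors so that no color is used twice. Extending a theorem of Drisko~\cite{Dr}, Aharoni and Berger determined how many matchings force a rainbow matching of the same size in a bipartite graph.

\begin{theorem}[Theorem~4.1 of Aharoni and Berger~\cite{AB}]\label{ab}
In a bipartite graph, $2n-1$ matchings of size $n$ always have a rainbow matching of size $n$.
\end{theorem}

Drisko's example, in which each perfect matching of $C_{2n}$ is taken $n-1$ times, shows that $2n-2$ are not enough. For general graphs, Bar\'at, Gy\'arf\'as and S\'ark\"ozy~\cite{BGS} showed that $2n$ matchings are needed when $n$ is even, and it is conjectured that $2n$ always suffice \cite{BGS,ABCHS}. Aharoni, Berger, Chudnovsky, Howard and Seymour~\cite{ABCHS} proved that $3n-2$ suffice, and Holmsen and Lee~\cite{HL} gave a topological proof. To our knowledge, the following is the only later improvement.

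\begin{theorem}[Aharoni, Briggs, Kim and Kim~\cite{ABKK}]\label{abkk}
For $n\ge3$, in any graph, $3n-3$ matchings of size $n$ have a rainbow matching of size $n$.
\end{theorem}

More is known under extra hypotheses. Chakraborti and Loh~\cite{CL} showed that $2n+o(n)$ matchings suffice if they are pairwise disjoint. Munh\'a Correia, Pokrovskiy and Sudakov~\cite{CPS} showed that $n$ matchings suffice if their size is raised to $n+o(n)$.

Aharoni, Holzman and Jiang reached the conjectured number by weakening the conclusion. A \emph{fractional matching} is a nonnegative weighting of edges that puts total weight at most $1$ at each vertex. Its size is the sum of the weights, and it is rainbow if its support is. We write $\nu^*(E)$ for the largest size of a fractional matching supported on $E$.

\begin{theorem}[Theorem~1.6 of Aharoni, Holzman and Jiang~\cite{AHJ}]\label{ahj}
Let $r\ge2$, and let $n>0$ be rational. In an $r$-uniform hypergraph, $\lceil rn\rceil$ edge sets with $\nu^*\ge n$ always have a rainbow fractional matching of size $n$.
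\end{theorem}

They expected that $\lfloor rn\rfloor$ sets would be enough. With the hypothesis $\nu^*\ge n$ this is not so.

\begin{proposition}\label{sharp}
For every $r\ge2$ and every rational $n>r$, Theorem~\ref{ahj} fails for $\lceil rn\rceil-1$ sets.
\end{proposition}

To see this, write $m=\lceil rn\rceil=qr+j$ with $1\le j\le r$. Then $q\ge r$, so $q=s_1+\cdots+s_j$ for some positive integers $s_i$. Let $E$ be the disjoint union of $j$ tight cycles, where the $i$-th has $rs_i+1$ cyclically ordered vertices and its edges are the intervals of length $r$. Then $|E|=m$ and $\nu^*(E)=m/r\ge n$. If an edge of the $i$-th cycle is deleted, then $s_i$ vertices cover its other edges, and $\nu^*$ drops to at most $(m-1)/r<n$. So $m-1$ copies of $E$ have no rainbow fractional matching of size $n$.

An improvement of Theorem~\ref{ahj} must therefore strengthen its conclusion or exploit a stronger hypothesis. We do both for graphs. Our main result gives an integral conclusion, and closes a third of the gap between Theorem~\ref{abkk} and the conjecture.

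\begin{theorem}\label{main}
In any graph, every family of at least $\frac83n+5$ matchings of size $n$ has a rainbow matching of size $n$.
\end{theorem}

This improves Theorem~\ref{abkk} for all $n\ge27$. When the family has many repetitions, the conclusion of Theorem~\ref{ahj} can be made integral with no loss in the leading term.

\begin{theorem}\label{few}
In any graph, every family of at least $2n+4\sqrt{Kn}+2K$ matchings of size $n$, at most $K$ of which are distinct, has a rainbow matching of size $n$.
\end{theorem}

So the conjecture holds asymptotically when $K=o(n)$. This is the opposite extreme to the disjoint case of~\cite{CL}. Drisko's example, which has $K=2$, shows that the constant $2$ is optimal here.

Next we determine how many sets can be saved in Theorem~\ref{ahj}, for $r=2$, when they have larger fractional matchings than the one sought.

\begin{theorem}\label{trade}
Let $n$ and $N$ be positive multiples of $\frac12$ with $n\le N\le\frac43n$. In any graph, $4n-2N+1$ edge sets with $\nu^*\ge N$ have a rainbow fractional matching of size $n$.
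\end{theorem}

When $N=n+\frac12$ is an integer, the bound is exact, by Drisko's example on $C_{2N}$ and K\"onig's theorem. In general it is off by at most $3$. Indeed, let every set be the same union of $t=\lceil 2N/3\rceil$ disjoint triangles. Any $i$ edges of a triangle have $\nu^*\le(3+i)/4$, so a fractional matching of size $n$ needs at least $4n-3t\ge4n-2N-2$ edges.

The tools are described in Section~\ref{tools}, and the three theorems are proved in Section~\ref{proofs}. We stress that the conjectured bound $2n$ remains open, and that for $r>2$ we prove nothing beyond Proposition~\ref{sharp}.

\section{Combinatorial tools}\label{tools}

We fix a finite vertex set $V$, and write $|H|$ for the number of edges of a graph $H$. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. A single vertex is factor-critical. An \emph{ear} of a graph is a new path that meets it exactly in its two ends, or a new cycle that meets it in exactly one vertex. In the second case the ear is \emph{closed}. An ear is \emph{odd} if it has an odd number of edges.

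\begin{theorem}[Lov\'asz~\cite{Lo}]\label{ears}
A graph is factor-critical if and only if it can be built from a single vertex by successively adding odd ears. The initial vertex may be prescribed.
\end{theorem}

The number of ears is the cyclomatic number of the graph. We will often use the following simple fact. Arrange an odd number, at least three, of disjoint factor-critical graphs in a cycle, and join each to the next by an edge. Then the resulting graph is factor-critical, and its cyclomatic number exceeds the sum of theirs by one.

The next definition describes the forests grown by Edmonds' algorithm~\cite{Ed}. A \emph{frame} is a graph $H$ together with a partition of $V$ into a set $A$ of \emph{links}, a set $C$, and sets $B_1,\ldots,B_q$ called \emph{blossoms}, such that:
\begin{itemize}
\item each $H[B_i]$ is factor-critical, and $H[C]$ is a perfect matching of $C$;
\item each link lies in exactly two edges, which go to two different blossoms, and $H$ has no further edges;
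\item regarding the blossoms as nodes and the links as edges gives a forest.
\end{itemize}
The vertices in blossoms are \emph{outer}. The $q-|A|$ components of $H-C$ are the \emph{trees} of $H$, and each has odd order. The \emph{excess} $\varepsilon$ of $H$ is the sum of the cyclomatic numbers of its blossoms. The \emph{size} of $H$ is
\begin{equation}\label{size}
k=\frac{|V|-(q-|A|)}2=|A|+\frac{|C|}2+\sum_{i=1}^q\frac{|B_i|-1}2 .
\end{equation}
Counting edges gives
\begin{equation}\label{edges}
|H|=2k-\frac{|C|}{2}+\varepsilon .
\end{equation}
For example, a matching with $k$ edges is a frame of size $k$ whose blossoms are the uncovered vertices.

Given one outer vertex in each tree, $H$ has a matching that misses exactly these vertices. To find it, root each tree at the blossom of its chosen vertex, match each link into its child blossom, and use factor-criticality. Thus the maximum matchings of $H$ have $k$ edges, and each misses exactly one vertex of every tree. In particular:
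\begin{itemize}
\item[$(*)$] If two maximum matchings of a frame miss distinct vertices $x$ and $y$ of the same tree, then their symmetric difference contains an even alternating path from $x$ to $y$.
\end{itemize}

Call an edge $xy$ \emph{loose} for $H$ if $x$ is outer and $y$ lies in $C$ or in a different blossom. Adding a loose edge to $H$ has one of three effects.
\begin{itemize}
\item \emph{Growing.} If $y\in C$, then $y$ becomes a link and its mate becomes a blossom.
\item \emph{Merging.} If $y$ lies in the same tree as $x$, and $j$ links lie on the path between their blossoms, then the links and blossoms of this path form one new blossom. Here $|A|$ drops by $j$ and $\varepsilon$ rises by $1$.
\item \emph{Augmenting.} If $y$ lies in another tree, then $H+xy$ has a matching with $k+1$ edges.
\end{itemize}
In the first two cases $H+xy$ is again a frame of size $k$, and it has more outer vertices.

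The following form of the Tutte--Berge count supplies loose edges.

\begin{lemma}\label{count}
Let $H$ be a frame of size $k$, and let $F$ be a matching with $|F|>k$. Let $d$ be the number of links that $F$ does not match to an outer vertex. Then the loose edges in $F$ meet at least $d+2$ blossoms.
\end{lemma}

\begin{proof}
Every blossom has odd order. So it contains a vertex missed by $F$, or a vertex matched to a link, or an end of a loose edge of $F$. By \eqref{size}, at most $|V|-2k-2=q-|A|-2$ blossoms are of the first kind. At most $|A|-d$ are of the second kind. This leaves at least $d+2$.
\end{proof}

\section{Proofs}\label{proofs}

Theorem~\ref{main} rests on the following properties of a suitably chosen frame.

\begin{theorem}\label{frame}
Let $k$ be the largest size of a rainbow matching for the matchings $M_1,\ldots,M_m$, and suppose that $|M_i|>k$ for all $i$. Among the rainbow frames of size $k$, let $H$ minimize $|C|$ and, subject to this, minimize $2|A|+3\varepsilon$. Then $\varepsilon\le\frac23k$ and $|H|\ge m-7$.
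\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $m$ matchings of size $n$ have no rainbow matching of size $n$. Then Theorem~\ref{frame} applies with $k\le n-1$. By \eqref{edges},
\[
m\le|H|+7\le\tfrac83k+7<\tfrac83n+5 .\qedhere
\]
\end{proof}

Growing a rainbow blossom structure, one color at a time, is the method behind the bound $3n-2$ of~\cite{ABCHS}. Its worst case is that every merging step involves just one link. We choose $H$ so that such steps are made only when they lead somewhere. The resulting ear structure resembles the one used by Cheriyan, Seb\H{o} and Szigeti~\cite{CSS} for small $2$-edge-connected subgraphs. We then show that each link at which the process is stuck nearly always releases a color, through recoloring. Releasing colors by successive exchanges is a familiar device, used for instance by Woolbright~\cite{Wo}.

\begin{proof}[Proof of Theorem~\ref{frame}]
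Call a rainbow frame of size $k$ \emph{optimal} if it attains the same two minima as $H$.

\medskip

\begin{claim}\label{excess}
$\varepsilon\le\frac23k$.
\end{claim}

Root each tree at a blossom. Take an odd ear decomposition of every blossom. For a blossom that is not a root, start it at the vertex adjacent to the parent link. We say that a link \emph{hangs} at its neighbor in its parent blossom, and that a closed ear hangs at the vertex where it is attached.

There are $\varepsilon$ ears in all. None is a single edge, since deleting that edge would lower $\varepsilon$. Let $\alpha$ ears have three edges, and let $\beta$ ears have at least five. We show that something hangs at each interior vertex of each ear $uxyv$ with three edges (possibly $u=v$).

Let $V_0$ be the set of vertices of the blossom that are present before this ear, and let $V_x=\{x\}$ and $V_y=\{y\}$. Go through the later ears of the blossom in order. As long as an ear is attached within one of these three classes, add it to that class. The classes remain factor-critical, and the edges $ux$, $xy$, $yv$ join them in a triangle.

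Suppose that some ear joins two different classes, and consider the first such ear. Using it in place of the triangle edge between those classes gives an odd cycle of factor-critical graphs. The remaining ears preserve factor-criticality. So that triangle edge can be deleted from $H$, which lowers $\varepsilon$, a contradiction. Hence all later ears stay within classes.

Now suppose that nothing hangs at $x$. Then $V_x=\{x\}$, and no link is adjacent to $x$. Delete the edge $yv$, and make $x$ a link between two blossoms $V_0$ and $V_y$. This gives a rainbow frame of size $k$ with the same $C$, in which $|A|$ is larger by $1$ and $\varepsilon$ is smaller by $1$. This contradicts optimality. The same argument applies to $y$.

Each link or ear hangs at no more than one vertex. Therefore $2\alpha\le|A|+\alpha+\beta$, that is, $\alpha\le|A|+\beta$. By \eqref{size}, $k\ge|A|+\alpha+2\beta$. Hence
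\[
3\varepsilon=3\alpha+3\beta\le2\alpha+|A|+4\beta\le2k ,
\]
which proves Claim~\ref{excess}.

\medskip

Fix an assignment of distinct colors to the edges of $H$. Let $P_0$ be the set of unused colors, and let $t=|P_0|=m-|H|$. We enlarge $P_0$ step by step. Suppose that some edge $e_i\in H$ joins a link $a$ to a blossom $B$, that its assigned color $c_i$ is not in $P_{i-1}$, and that at least three colors in $P_{i-1}$ have an edge from $a$ to $B$. Then put $P_i=P_{i-1}\cup\{c_i\}$. Let $P$ be the set obtained when no further step is possible, and let $p=|P|$.

\medskip

\begin{claim}\label{free}
For every $\Gamma\subseteq P$ with $|\Gamma|\le3$, some optimal frame with the same partition and the same forest as $H$ can be assigned distinct colors outside $\Gamma$.
\end{claim}

We show by induction on $i$ that, for $\Gamma\subseteq P_i$, this can be achieved by altering only $e_1,\ldots,e_i$ and giving the altered edges colors from $P_i$. For $i=0$ there is nothing to do. If $c_i\notin\Gamma$, we apply the induction hypothesis to $\Gamma$.

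Otherwise, some color $c\in P_{i-1}\setminus\Gamma$ has an edge $e$ joining the same link and blossom as $e_i$. Apply the induction hypothesis to $(\Gamma\setminus\{c_i\})\cup\{c\}$. In the resulting frame, $c$ is unused and $c_i$ appears only on $e_i$. Replace $e_i$ by $e$, with color $c$. This proves Claim~\ref{free}.

\medskip

A \emph{chord} of a link $a$ is an edge between the two blossoms adjacent to $a$. From now on we consider only colors in $P$.

\medskip

\begin{claim}\label{local}
The following hold.
\begin{enumerate}
\item[(a)] Every edge that has a color in $P$ and is loose for $H$ is a chord.
\item[(b)] If a link $a$ has a chord of color $c$, and an edge $az$ has a color $c'\ne c$, then $z$ is a link or lies in one of the two blossoms adjacent to $a$.
\item[(c)] If two links $a,a'$ have chords of different colors $c,c'$, then $aa'$ is not an edge of a third color.
\end{enumerate}
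\end{claim}

These statements depend only on the partition and the forest. By Claim~\ref{free}, we may therefore assume that the colors involved are unused.

For (a), growing would lower $|C|$, and augmenting would give a rainbow matching of size $k+1$. Merging along $j\ge2$ links would change $2|A|+3\varepsilon$ by $3-2j<0$. So only merging along one link is possible.

For (b), suppose first that $z$ lies in $C$ or in another tree. Merge using the chord, which makes $a$ outer, and then grow or augment using $az$. Either outcome is a contradiction. Suppose next that $z$ lies in a third blossom of the same tree. Replace by $az$ the edge at $a$ that leads towards this blossom. The new frame is optimal, and in it at least two links lie between the ends of the chord. Merging now contradicts optimality.

For (c), if $a$ and $a'$ lie in different trees, merge using both chords and then augment using $aa'$. If they lie in the same tree, write the path of the forest that begins with $a$ and ends with $a'$ as
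\[
B_0,\,a,\,B_1,\,\ldots,\,B_1',\,a',\,B_0',
\]
where possibly $B_1=B_1'$. Delete the edge from $a$ to $B_1$ and the edge from $a'$ to $B_1'$. Add the two chords and the edge $aa'$. Then $B_1,B_0,a,a',B_0',B_1'$, followed by the path back to $B_1$, is an odd cycle of factor-critical graphs, and we make it one blossom. This raises $\varepsilon$ by $1$ and lowers $|A|$ by at least $2$, contradicting optimality. Claim~\ref{local} is proved.

\medskip

For a link $a$, let $\gamma(a)$ be the number of colors in $P$ that have a chord of $a$. Let $S$ be the set of links with $\gamma\ge3$, and let $W$ be the set of links with $\gamma\in\{1,2\}$. For $Q\subseteq S\cup W$, let $H_Q$ be a frame obtained from $H$ by merging with one chord of each link in $Q$. It need not be rainbow. Its outer vertices are those of $H$ together with $Q$.

Fix $c\in P$. Suppose that every link in $Q$ has a chord of a color other than $c$, and that every two links in $Q$ have chords of two different colors other than $c$. By Claim~\ref{local}(b) and (c), no edge of $M_c$ that is loose for $H_Q$ meets $Q$. By Claim~\ref{local}(a), it follows that
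\begin{itemize}
\item[$(**)$] every edge of $M_c$ that is loose for $H_Q$ is a chord of a link outside $Q$.
\end{itemize}

\begin{claim}\label{weak}
$|W|\ge p$.
\end{claim}

Pair as many colors of $P$ as possible with distinct links in $W$, so that each paired color has a chord of its link. Suppose that a color $c\in P$ is left over. Let $Q$ consist of $S$ and the paired links. Since the links in $S$ have chords of three colors, $(**)$ applies. By Lemma~\ref{count}, $M_c$ contains an edge that is loose for $H_Q$. This edge is a chord of an unpaired link in $W$, so the pairing can be extended, a contradiction. This proves Claim~\ref{weak}.

\medskip

It remains to show that $t\le7$. We count in the frame $H_S$, to which $(**)$ applies for every $c\in P$. Let $w_c$ be the number of links in $W$ that have a chord of color $c$. Let $d_c$ be the number of links of $H_S$ that $M_c$ does not match to an outer vertex of $H_S$. By $(**)$, the loose edges of $M_c$ meet at most $2w_c$ blossoms of $H_S$. So Lemma~\ref{count} gives $d_c+2\le2w_c$. Summing over $P$,
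\begin{equation}\label{sum}
2p+\sum_{c\in P}d_c\le2\sum_{a\in W}\gamma(a).
\end{equation}

Let $U$ be the set of links in $W$ neither of whose two edges is assigned a color from $P$. Only $p-t$ colors from $P$ are assigned to edges of $H$, so $|W\setminus U|\le p-t$. By Claim~\ref{weak}, $|U|\ge t$.

Let $a\in U$. Since $P$ cannot be enlarged, at most four colors in $P$ join $a$ to one of its two adjacent blossoms in $H$. By Claim~\ref{local}(b) and (c), a color $c\in P$ can join $a$ to any other outer vertex of $H_S$ only if $\gamma(a)=1$ and $c$ is the color of the chords of $a$. So $a$ is counted in $d_c$ for at least $p-6+\gamma(a)$ colors $c$. Now \eqref{sum} gives
\[
2p+\sum_{a\in U}\bigl(p-6+\gamma(a)\bigr)\le2\sum_{a\in U}\gamma(a)+4(p-t).
\]
Since $\gamma(a)\le2$ on $U$, this implies $(p-8)|U|\le2p-4t$. If $t\ge8$, then $p\ge t\ge8$ and $|U|\ge t$, so $(t-2)p\le4t$. But $(t-2)p\ge6t$, a contradiction. This completes the proof of Theorem~\ref{frame}.
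\end{proof}

When a matching is repeated, we can add many of its edges at once. The next lemma shows that this costs only one unit of excess.

\begin{lemma}\label{long}
Let $H$ be a frame of size $k$, let $F$ be a matching with $|F|>k$, and let $\ell$ be a positive integer. There is $X\subseteq F$ with $|X|\le2\ell+1$ such that $H\cup X$ contains one of the following:
\begin{enumerate}
\item[(i)] a matching with $k+1$ edges;
\item[(ii)] a frame of size $k$ that has at least $\ell+1$ more outer vertices than $H$, and whose excess is larger by at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that no such $X$ gives (i). Using Lemma~\ref{count}, add loose edges $e_1,e_2,\ldots$ of $F$ one at a time. This produces frames $H=H_0,H_1,\ldots,H_s$, until an edge $e_{s+1}$ is augmenting.

Shrink each blossom of $H$ to a single vertex in all these graphs, and keep the same names for them. They remain frames of a common size $k'$. A matching or a frame in the shrunken graph expands to one in the original graph, with size larger by $k-k'$. So we may work in the shrunken graphs. The letter $C$ will refer to the partition of $H$.

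Say that $X$ \emph{exposes} $v$ if $H\cup X$ has a matching with $k'$ edges that misses $v$. If $v$ is outer for the first time in $H_i$, let $X_v$ be a smallest subset of $\{e_1,\ldots,e_i\}$ that exposes $v$, and let $L_v$ be a corresponding matching. Suppose that $i\ge1$ and $e_i=xy$, with $x$ outer in $H_{i-1}$.

If $e_i$ is a growing edge, then $yv\in L_x$, and replacing $yv$ by $xy$ shows that $|X_v|\le|X_x|+1$. If $e_i$ is a merging edge, then by $(*)$ there is an alternating path from $x$ to $y$ in $L_x\triangle L_y$. This path passes through $v$, which separates $x$ from $y$ in $H_{i-1}$. Together with $e_i$ it forms an odd cycle on which $L_x$ misses only $x$. Rematching this cycle shows that $|X_v|\le|X_x|+|X_y|+1$.

Finally, let $e_{s+1}=xy$. Using $L_x$ on the tree of $x$ and $L_y$ elsewhere, and adding $e_{s+1}$, gives a matching with $k'+1$ edges. By our assumption, $|X_x|+|X_y|\ge2\ell+1$. So there is a vertex $v$ with $|X_v|>\ell$, and the first such vertex has $|X_v|\le2\ell+1$. Put $X=X_v$.

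Let $M$ be a maximum matching of $H$. Follow the path of $M\triangle L_v$ that starts at $v$ until it first reaches a vertex $z\notin C$, and call this part $T$. Possibly $z=v$. The path $T$ alternates between edges of $H[C]$ and edges of $X$, and the matching $L=L_v\triangle T$ misses $z$.

If $z$ is outer in $H$, let $y=z$. Otherwise, let $y$ be a neighbor of the link $z$ in $H$. Let $M'$ be a maximum matching of $H$ that misses $y$. Let $R$ be the alternating path from $z$ to $y$ in $L\triangle M'$ given by $(*)$ in $H_s$, or the trivial path if $y=z$. Both $L$ and $M'$ contain the edges of $T$ that lie in $H[C]$, so $R$ meets $T$ only in $z$. The matching $M'\triangle R\triangle T$ misses $v$. By the minimality of $X$, we get $X\subseteq R\cup T$.

If $y\ne z$, then $Z=R+yz$ is an odd cycle, and $Z-y$ is perfectly matched by $M'$. Root each tree of $H$ at the vertex missed by $M'$, so that $M'$ matches every link to its child. For each link on $Z$, delete the edge to its parent, unless that edge belongs to $Z$. Add the edges of $Z$, and make $Z$ a blossom. The links outside $Z$ keep their parents and children, and $Z$ replaces the root $y$. So we have a frame of the same size, with excess larger by $1$. The path $R$ contains at least $|X\cap R|$ edges of $M'$, and each of them has an end that was not outer in $H$. Hence we have gained at least $|X\cap R|$ outer vertices.

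In either case $z$ is now outer, and growing along $T$ gains $|X\cap T|$ further outer vertices. The total gain is at least $|X|\ge\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
Suppose that the family has $m$ members, and that a largest rainbow matching has size $k<n$. Put $\ell=\lceil\sqrt{n/K}\,\rceil$. Among the rainbow frames of size $k$, let $H$ maximize the number of outer vertices minus $\ell\varepsilon$. A rainbow matching of size $k$ has value $|V|-2k$, so $\ell\varepsilon\le2k$. By Lemma~\ref{long}, a coloring of $H$ leaves at most $2\ell$ copies of each matching unused. By \eqref{edges},
\[
m\le2k+\frac{2k}{\ell}+2\ell K<2n+4\sqrt{Kn}+2K .\qedhere
\]
\end{proof}

For the fractional theorem only growing steps are needed. The saving comes from stopping the growth early, much as large matchings save colors in the bipartite results of~\cite{BGS}. The initial count below is similar to one in~\cite{ABCZ}.

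\begin{proof}[Proof of Theorem~\ref{trade}]
Let $m=4n-2N+1$, and note that $m\ge N+1$. Fix a fractional matching of size at least $N$ in each color. We consider only edges of positive weight.

A vertex-disjoint union $Y$ of edges and odd cycles that covers $2s$ vertices supports a fractional matching of size $s$. Call $Y$ \emph{cheap} if it is rainbow and
\[
|Y|\le4s-2N+1 .
\]
We show that a cheap $Y$ exists, and that it can be enlarged as long as $s<n$.

Let $M$ be a largest rainbow matching, of size $k\ge1$, and suppose that it is not cheap. Then $2N\ge3k+2$. The number $u=m-k$ of unused colors satisfies $u\ge k/2+2$, and so $u\ge3$. No unused color joins two uncovered vertices. Hence each of them puts weight at least $2N-2k\ge k+2$ on edges from uncovered vertices to $M$.

For $xy\in M$, consider the edges of unused colors from uncovered vertices to $\{x,y\}$. We claim that their total weight is at most $u+1$. This is clear if each of $x$ and $y$ receives at most $2$, or if one of them receives nothing. So assume that at least three colors appear at $x$, and that an edge $vy$ has color $c$. By the maximality of $M$, edges of different colors at $x$ and at $y$ must share their uncovered end. Thus the colors other than $c$ appear at $x$ only on $vx$. Any edge at $y$ can be compared with such an edge of a different color, so it too contains $v$. Hence each color other than $c$ contributes at most $1$, and $c$ contributes at most $2$, as claimed.

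Summing over $M$ gives $u(k+2)\le(u+1)k$, that is, $2u\le k$. This contradicts $u\ge k/2+2$, so $M$ is cheap.

Now let $Y$ be cheap with $s<n$, and put $d=2N-2s\ge1$. Let $M$ be the set of single edges of $Y$, and let $Z$ be the vertex set of its odd cycles. Then $|Y|=2s-|M|$. Regard $M$ as a frame on $V\setminus Z$. We will grow it using new colors, so all blossoms remain single vertices and $2s=|Z|+|C|+2|A|$ throughout.

Call an edge \emph{finishing} if it joins an outer vertex to another outer vertex or to $Z$. A finishing edge yields a union of edges and odd cycles that covers more than $2s$ vertices. Indeed, between two trees it augments. Within one tree it closes an odd cycle, and the rest of the tree can be matched. If it goes to $Z$, we match it and the remainder of the odd cycle that it meets.

There are $2s-|A|$ vertices that are not outer, so every color puts weight at least $d+|A|$ on the outer vertices. If the color has no finishing edge, then at most $|A|$ of this weight goes to links, and at least $d$ goes to $C$.

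As long as $|C|/2\ge d$, take a new color, and use it either to finish or to grow. This takes at most $\max(|M|-d+1,0)$ colors. If we have not finished, then $|C|/2<d$, and we take two more colors. If neither has a finishing edge, then together they send weight more than $2$ from outer vertices to some edge $xy$ of the frame inside $C$. So one of the two colors reaches both $x$ and $y$, and the other reaches at least one of them, say $x$. Grow at $x$ with the second color. The edge of the first color at $y$ is now finishing.

The number of colors needed, including those on $Y$, is at most
\[
|Y|+\max(|M|-d+1,0)+2=\max(4s-2N+3,\,|Y|+2)=4s-2N+3 .
\]
This is at most $m$, because $s\le n-\frac12$, so the colors are available. The new union is rainbow, has at most $4s-2N+3$ edges, and covers at least $2s+1$ vertices. Hence it is cheap. Repeating this step, we reach $s\ge n$, and scaling down the weights gives size exactly $n$.
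\end{proof}

\end{document}
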